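\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{df}{Definition}
\newtheorem{lm}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\vn}{\varnothing}

\title{A Short Proof of the Cycle Characterization of Constrained Efficient\\
Matchings under Path-Independent Choice Correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When schools have ties, one stable matching may Pareto dominate another for the students.
Bando, Imamura, and Kawase (2025) determined which stable matchings are undominated when each school's choice correspondence satisfies path-independence and the law of aggregate demand: they are the maximal ones that admit no potentially-stable improvement cycle.
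They also showed that any stable matching can be improved to such a matching in polynomial time.
Their proof rests on a structure theory involving closure operators and generalized matroids.
This paper gives a short, self-contained proof of both statements that needs none of this theory.
Each step fixes one lexicographic tie-breaking per school and then works with the resulting choice functions.
As a by-product, the two assumptions are needed only for lexicographic tie-breakings.
\end{abstract}

\section{Introduction}

Ties are common in school choice, and breaking them arbitrarily can harm students.
The resulting matching is stable, but another stable matching may make some students better off and none worse off.
A stable matching that cannot be improved in this way is called \emph{constrained efficient}.
For responsive priorities, \citet{EE2008} showed that constrained efficiency can be tested by searching for a cycle in a directed graph.

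\citet{BIK2025}, henceforth BIK, extended this test to choice correspondences that satisfy \emph{path-independence (PI)} and the \emph{law of aggregate demand (LAD)}, a class that covers quotas and reserves with ties.
Their main theorem (Theorem~6 there, Theorem~\ref{thm:main} here) says that a stable matching is constrained efficient exactly when it is \emph{maximal} and admits no \emph{potentially-stable improvement cycle (PSIC)}.
It also provides a polynomial-time algorithm.
The proof uses a closure operator attached to a PI correspondence, an interval property of that operator, and the theorem that the sets chosen from any pool of applicants form a generalized matroid.

In this paper, we prove the whole theorem from the definitions in four short lemmas.
Three changes account for the simplification.

First, we use no matroid theory.
BIK need it to enlarge a chosen set and to show that a positive tie-breaking selects a chosen set of maximum size.
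The latter fact follows directly from LAD (Lemma~\ref{lm:lex}), and it is enough, because we never require a chosen set to grow by exactly one student.

Second, we do not look for a cycle without shortcuts.
Carrying out a PSIC can destroy stability, and BIK avoid this by analyzing a shortcut-free one.
We take an arbitrary PSIC and break ties in favor of its students.
Each of them then has a replacement among the others, and we carry out a cycle of this replacement map (Lemma~\ref{lm:cycle}).
We only have to check that every school still chooses the students it holds, which follows from substitutability.
Stability and maximality are then obtained by filling vacancies (Lemma~\ref{lm:fill}).
The same vacancy lemma also handles non-maximal matchings.

Third, we find a PSIC in a dominated matching directly (Lemma~\ref{lm:converse}).
BIK first find a cycle in an auxiliary graph built from restricted sets of applicants, and then transfer it to the full sets through the interval property.
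If the right tie-breaking is fixed at the outset, neither the auxiliary graph nor the transfer is needed.

\subsection{Related Work}

The closest work is that of BIK, and we know of no other proof of their theorem.
Several of our ingredients appear in their paper: weights that are powers of two, the incremental evaluation of a tie-breaking (their Proposition~3), and the exchange graph.
The order used in our Lemma~\ref{lm:converse}, its counting step, and its last application of substitutability all occur within the proof of their Lemma~10.
Our lemma reorganizes these steps so that the rest of that proof can be dropped.
No result of BIK is assumed in our proof.

Finding a cycle among the students who gain from a Pareto improvement is the method of \citet{EE2008}.
PSICs are due to \citet{EK2019}; see also the corrigendum by \citet{EKKO2022}.
More recently, \citet{KO2026} compared improvement cycles with efficiency-adjusted deferred acceptance under incomplete priorities, and \citet{KS2026} studied efficiency for both sides of a market with ties.

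The remaining ideas come from the theory of matching without ties.
Cycles of a replacement map are a form of the \emph{rotations} of \citet{IL1986}, which \citet{FZ2020} and \citet{Karzanov2024} studied for choice functions.
Lemma~\ref{lm:fill} is the vacancy-chain argument of \citet{BRR1997}; see \citet{Cantala2004}, \citet{WR2018}, and \citet{BJM2024} for many-to-one and many-to-many versions.
The counting step is the usual proof of the rural hospitals theorem under LAD \citep{Alkan2002,HM2005}.

\subsection{Organization of the Paper}

Section~\ref{sec:prelim} recalls the conditions on choice.
Section~\ref{sec:lex} collects what we need about lexicographic tie-breaking.
Section~\ref{sec:matching} states the theorem and proves it, and Section~\ref{sec:conclusion} closes the paper.

\section{Preliminaries}\label{sec:prelim}

Let $I$ be a set of $n$ students.
We abbreviate $X\cup\{i\}$ to $X+i$ and $X\setminus\{i\}$ to $X-i$.

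\subsection{Choice Functions}

A \emph{choice function} $C$ picks a subset $C(X)\subseteq X$ from each $X\subseteq I$.
It is \emph{PI} \citep{Plott1973} if $C(X\cup Y)=C(C(X)\cup Y)$ for all $X,Y\subseteq I$.
It satisfies \emph{LAD} if $|C(Y)|\le |C(X)|$ whenever $Y\subseteq X$.
A PI choice function is \emph{substitutable}, meaning that
\begin{equation}\tag{SUB}
C(X)\cap Y\subseteq C(Y)\qquad\text{whenever }Y\subseteq X.
\end{equation}
This standard fact holds because $C(X)=C\bigl(C(Y)\cup(X\setminus Y)\bigr)\subseteq C(Y)\cup(X\setminus Y)$.

\subsection{Choice Correspondences}

A \emph{choice correspondence} $\cC$ assigns to each $X\subseteq I$ a nonempty family $\cC(X)$ of subsets of $X$.
A weight $w\colon I\to\mathbb{R}$ is \emph{unique maximizing (UM)} if the sums $w(A)=\sum_{i\in A}w(i)$, $A\subseteq I$, are pairwise distinct.
For such a weight, the \emph{tie-breaking} $C^w$ is the choice function that picks the heaviest member of $\cC(X)$ from each $X$.

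\begin{df}[BIK]
A choice correspondence $\cC$ is \emph{PI} (respectively, \emph{LAD}) if its tie-breaking $C^w$ satisfies PI (respectively, LAD) for all UM weights $w$.
\end{df}

As in BIK, an algorithm accesses $\cC$ only through membership queries ``is $A\in\cC(X)$?'', each of which takes constant time.

\section{Lexicographic Tie-Breaking}\label{sec:lex}

List the students in some order, and give weight $2^{n-k}$ to the $k$th student.
This weight is UM, and we call the resulting choice function $C$ a \emph{lexicographic tie-breaking} of $\cC$.
Of two distinct sets, the heavier one contains the first student on which they differ.
Therefore,
\begin{equation}\label{eq:lex}
\text{if $A\in\cC(X)$ and $i\in A\setminus C(X)$, then some student of $C(X)\setminus A$ precedes $i$.}
\end{equation}

\begin{lm}\label{lm:lex}
Let $C$ be a lexicographic tie-breaking of a PI and LAD correspondence $\cC$, and let $A\in\cC(X)$.
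\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item If all students of $A$ precede all students of $X\setminus A$, then $A\subseteq C(X)$.
\item For any order of the students, $|A|\le|C(X)|$.
\item The set $C(X)$ can be computed in polynomial time.
\end{enumerate}
\end{lm}

\begin{proof}
(i) This is immediate from \eqref{eq:lex}.

(ii) Let $C'$ be a lexicographic tie-breaking that lists $A$ first.
Then $A\subseteq C'(X)$ by (i), so $C'(A)=A$ by SUB, and hence $A\in\cC(A)$.
Now (i), applied with $X=A$, gives $C(A)=A$.
By LAD, $|A|=|C(A)|\le|C(X)|$.

(iii) Start from $C(\emptyset)=\emptyset$ and add the students of $X$ one at a time.
Suppose that $B=C(Y)$ is known and $i\notin Y$.
By PI, $C(Y+i)=C(B+i)$ is a subset of $B+i$, and by LAD it has at least $|B|$ elements.
At most $n+1$ sets meet these two conditions.
We query each of them and keep the heaviest one that belongs to $\cC(Y+i)$.
\end{proof}

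\section{Constrained Efficient Matching}\label{sec:matching}

\subsection{Matching Model}

Let $S$ be a finite set of schools, where school $s$ has a choice correspondence $\cC_s$.
Student $i$ ranks $S\cup\{\vn\}$ by a strict order $\succ_i$, with weak part $\succeq_i$; the symbol $\vn$ stands for being unmatched.
A \emph{matching} $\mu$ gives each student $i$ an assignment $\mu(i)\in S\cup\{\vn\}$, and $\mu(s)$ denotes the set of students assigned to $s$.
The \emph{demand} for $s$ at $\mu$ is
\[
D_s(\mu)=\{i\in I: s\succeq_i\mu(i)\}.
\]
It consists of $\mu(s)$ and the students who strictly prefer $s$ to their assignments.

A matching $\mu$ is \emph{individually rational} if $\mu(i)\succeq_i\vn$ for all $i$.
It is \emph{stable} if, in addition, $\mu(s)\in\cC_s(\mu(s)\cup X)$ for all $s\in S$ and $X\subseteq D_s(\mu)\setminus\mu(s)$.
In particular, a stable matching satisfies $\mu(s)\in\cC_s(D_s(\mu))$.

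A matching $\nu$ \emph{weakly Pareto dominates} $\mu$ if $\nu(i)\succeq_i\mu(i)$ for all $i$, and it \emph{Pareto dominates} $\mu$ if also $\nu\ne\mu$.
A stable matching is \emph{constrained efficient} if no stable matching Pareto dominates it.
When $\nu$ weakly Pareto dominates $\mu$, demands can only shrink, and a student who leaves a school no longer demands it:
\begin{equation}\label{eq:shrink}
D_s(\nu)\subseteq D_s(\mu)\setminus\bigl(\mu(s)\setminus\nu(s)\bigr)\qquad(\forall s\in S).
\end{equation}

\subsection{Main Result}

A stable matching $\mu$ is \emph{maximal} if, for every school $s$, no member of $\cC_s(D_s(\mu))$ has more elements than $\mu(s)$.
The \emph{exchange graph} of $\mu$ has vertex set $I$.
It has an arc $i\to j$ when $s=\mu(j)$ is a school,
\[
s\succ_i\mu(i),\qquad\text{and}\qquad \mu(s)-j+i\in\cC_s\bigl(D_s(\mu)-j\bigr).
\]
This graph has no loops.

\begin{df}[\citealp{EK2019}]
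A \emph{PSIC} of $\mu$ is a directed cycle $i_0\to i_1\to\dots\to i_{m-1}\to i_0$ on distinct students in the exchange graph of $\mu$.
\end{df}

\begin{thm}[BIK]\label{thm:main}
Let every school have a PI and LAD choice correspondence, and let $\mu$ be a stable matching.
Then $\mu$ is constrained efficient if and only if it is maximal and admits no PSIC.
Furthermore, a constrained efficient matching that weakly Pareto dominates $\mu$ can be computed in polynomial time.
\end{thm}

The domination in the last sentence is necessarily strict unless $\mu$ is already constrained efficient.

\subsection{Proof of Theorem~\ref{thm:main}}

Throughout, every $\cC_s$ is PI and LAD, and $C_s$ denotes a lexicographic tie-breaking of $\cC_s$.

\subsubsection{Only-If Part of Theorem~\ref{thm:main}}

Call a matching $\mu$ \emph{quasi-stable} for $(C_s)_{s\in S}$ if it is individually rational and $\mu(s)\subseteq C_s(D_s(\mu))$ for all $s$.
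We obtain quasi-stable matchings in two ways.
\begin{enumerate}[label=(Q\arabic*),itemsep=0pt]
\item A stable matching $\mu$ is quasi-stable if each $C_s$ lists $\mu(s)$ first.
This is Lemma~\ref{lm:lex}(i).
\item An individually rational matching $\nu$ is quasi-stable if, for every $s$, each $i\in\nu(s)$ belongs to $C_s(X)$ for some $X\supseteq D_s(\nu)$, which may depend on $i$.
This is SUB, since $i\in D_s(\nu)$.
\end{enumerate}

\begin{lm}\label{lm:fill}
Given a matching $\mu$ that is quasi-stable for $(C_s)_{s\in S}$, we can compute in polynomial time a maximal stable matching that weakly Pareto dominates $\mu$.
\end{lm}

\begin{proof}
Suppose that $i\in C_s(D_s(\mu))\setminus\mu(s)$ for some $s$.
Move $i$ to $s$, which she strictly prefers, and call the result $\nu$.
For every school $t$, we have $\nu(t)\subseteq C_t(D_t(\mu))$ and $D_t(\nu)\subseteq D_t(\mu)$.
Hence $\nu$ is quasi-stable by (Q2).
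Replace $\mu$ by $\nu$ and repeat.

Each student moves up at most $|S|$ times, so by Lemma~\ref{lm:lex}(iii) the process ends in polynomial time.
At the end, $\mu(s)=C_s(D_s(\mu))$ for all $s$.
For any $X\subseteq D_s(\mu)$, PI then gives
\[
C_s(\mu(s)\cup X)=C_s(D_s(\mu)\cup X)=\mu(s).
\]
Thus the final matching is stable, and it is maximal by Lemma~\ref{lm:lex}(ii).
\end{proof}

\begin{lm}\label{lm:cycle}
Given a stable matching $\mu$ and a PSIC of $\mu$, we can compute in polynomial time a maximal stable matching that Pareto dominates $\mu$.
\end{lm}

\begin{proof}
Let $K$ be the set of students on the PSIC.
For each school $s$, let $C_s$ list $\mu(s)$ first, then $K\setminus\mu(s)$, and then the rest.
By (Q1), $\mu$ is quasi-stable.

We claim that for each $j\in K$, with $s=\mu(j)$, there is a student
\begin{equation}\label{eq:f}
f(j)\in C_s\bigl(D_s(\mu)-j\bigr)\cap\bigl(K\setminus\mu(s)\bigr).
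\end{equation}
Let $i\to j$ be the arc of the PSIC that enters $j$.
Then $i\in K\setminus\mu(s)$ and $A=\mu(s)-j+i\in\cC_s(D_s(\mu)-j)$.
If $i\in C_s(D_s(\mu)-j)$, take $f(j)=i$.
Otherwise, by \eqref{eq:lex}, some $k\in C_s(D_s(\mu)-j)\setminus A$ precedes $i$.
Since $k\ne j$ and $k\notin A$, we have $k\notin\mu(s)$.
Since $k$ precedes $i$, it follows that $k\in K$, and we take $f(j)=k$.

The map $f\colon K\to K$ has a cycle, so it permutes some nonempty set $Z\subseteq K$.
Obtain $\nu$ from $\mu$ by moving $f(j)$ to $\mu(j)$ for every $j\in Z$.
By \eqref{eq:f}, every student in $Z$ strictly gains.
Hence $\nu$ Pareto dominates $\mu$ and is individually rational.

Now consider a student of $\nu(s)$.
If she did not move, she belongs to $C_s(D_s(\mu))$.
If she moved, she is $f(j)$ for some $j\in\mu(s)\setminus\nu(s)$, and she belongs to $C_s(D_s(\mu)-j)$.
By \eqref{eq:shrink}, both $D_s(\mu)$ and $D_s(\mu)-j$ contain $D_s(\nu)$.
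Thus $\nu$ is quasi-stable by (Q2).
By Lemma~\ref{lm:lex}(iii), we can compute $f$, and hence $\nu$, in polynomial time.
Applying Lemma~\ref{lm:fill} to $\nu$ completes the proof.
\end{proof}

\subsubsection{If Part of Theorem~\ref{thm:main}}

\begin{lm}\label{lm:converse}
If a maximal stable matching $\mu$ is Pareto dominated by a stable matching $\nu$, then $\mu$ admits a PSIC.
\end{lm}

\begin{proof}
For each school $s$, let $C_s$ list $\mu(s)$ first, then $\nu(s)\setminus\mu(s)$, and then the rest.
Lemma~\ref{lm:lex}(i) and maximality give $C_s(D_s(\mu))=\mu(s)$.
By \eqref{eq:shrink}, the set $D_s(\nu)\setminus\nu(s)$ lies in the last of the three blocks, so Lemma~\ref{lm:lex}(i) also gives $\nu(s)\subseteq C_s(D_s(\nu))$.
By LAD,
\begin{equation}\label{eq:count}
|\nu(s)|\le|C_s(D_s(\nu))|\le|C_s(D_s(\mu))|=|\mu(s)|.
\end{equation}
On the other hand, every student matched at $\mu$ is matched at $\nu$, because $\mu$ is individually rational.
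Summing \eqref{eq:count} over $s$, we see that $\mu$ and $\nu$ match the same students and that \eqref{eq:count} holds with equality throughout.
In particular, $C_s(D_s(\nu))=\nu(s)$.

Let $M=\{j\in I:\nu(j)\ne\mu(j)\}$, and take any $j\in M$.
As the same students are matched at $\mu$ and $\nu$, her assignment $s=\mu(j)$ is a school.
By \eqref{eq:shrink},
\[
D_s(\nu)\subseteq D_s(\mu)-j\subseteq D_s(\mu).
\]
Hence $C_s(D_s(\mu)-j)$ has exactly $|\mu(s)|$ elements, by LAD and the equality in \eqref{eq:count}.
It contains $\mu(s)-j$ by SUB.
Therefore
\[
C_s\bigl(D_s(\mu)-j\bigr)=\mu(s)-j+i\qquad\text{for some }i\in D_s(\mu)\setminus\mu(s),
\]
and $i\to j$ is an arc of the exchange graph.
Suppose that $i\notin M$.
Then $i\in D_s(\nu)$, so SUB gives $i\in C_s(D_s(\nu))=\nu(s)$.
This means that $\mu(i)=\nu(i)=s$, a contradiction.

Thus every student of the nonempty set $M$ is entered by an arc from $M$, and the exchange graph has a directed cycle.
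\end{proof}

It remains to put the lemmas together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By (Q1) and Lemma~\ref{lm:fill}, some maximal stable matching weakly Pareto dominates $\mu$.
If $\mu$ is constrained efficient, this matching equals $\mu$, so $\mu$ is maximal.
By Lemma~\ref{lm:cycle}, a constrained efficient matching also admits no PSIC.
The converse is Lemma~\ref{lm:converse}.

For the algorithm, first use (Q1) and Lemma~\ref{lm:fill} to replace $\mu$ by a maximal stable matching that weakly Pareto dominates it.
Then build the exchange graph with at most $n^2$ queries and search it for a directed cycle.
If there is one, apply Lemma~\ref{lm:cycle} and repeat with the new matching.
Each round moves some student up and no student down, so there are at most $n|S|$ rounds.
The final matching is maximal and stable and admits no PSIC.
It is therefore constrained efficient.
\end{proof}

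\begin{remark}\label{rem:weaker}
The proof applies PI and LAD only to lexicographic tie-breakings, so Theorem~\ref{thm:main} holds whenever these satisfy PI and LAD.
This hypothesis is strictly weaker.
For example, let $\cC(X)=\{\emptyset,X\}$ on $I=\{a,b,c\}$, which is the correspondence $\cC_4$ of BIK.
All its lexicographic tie-breakings are the identity.
However, the UM weight $(w(a),w(b),w(c))=(-1,2,4)$ gives $C^w(\{a,b\})=\{a,b\}$ and $C^w(\{a\})=\emptyset$, so $\cC$ is not PI.
Moreover, $\cC(\{a,b\})$ is not a generalized matroid, so the structure used in the original proof need not exist under the weaker hypothesis.
\end{remark}

\begin{remark}\label{rem:lad}
In Lemmas~\ref{lm:fill} and~\ref{lm:cycle}, LAD is used only for maximality and for the running time.
Hence, under PI alone, a constrained efficient matching admits no PSIC.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

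We have shown that the theorem of BIK, including its algorithmic part, follows from elementary arguments about choice functions once ties are broken in a suitable order.
In both directions, a school lists its current students first and the proposed entrants second.
Closure operators, generalized matroids, and shortcut-free cycles play no role.
A natural next step is to describe directly the larger class of correspondences identified in Remark~\ref{rem:weaker}.

\end{document}
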